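\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
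\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newenvironment{pf}{\smallskip\noindent\textbf{Proof}\ }{\ \ $\blacksquare$\medskip}

\begin{document}
\title{Hamiltonian Lyapunov--Schmidt reduction and the number of bifurcating relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a relative equilibrium of a Hamiltonian system with a proper symmetry, the relative equilibria with nearby generators are shown to be, up to conjugacy, those of the restriction of the system to one smooth symplectic submanifold. This submanifold is tangent to the generalized kernel of the linearization, and it exists with no further hypotheses. Under a compactness condition on the group, it yields a lower bound for the number of relative equilibria on every nearby momentum level, singular levels included. The bound is unconditional when the kernel is definite. In general it holds unless a continuum of relative equilibria bifurcates at constant energy and momentum. This strengthens the persistence and complex bifurcation theorems of Chossat, Lewis, Ortega, and Ratiu: genericity, commutativity, maximal isotropy, and the rigid residual equation are no longer assumed. Examples show that the explicit bounds are attained.
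\end{abstract}

\tableofcontents

\section{Introduction}

Much of the local theory of relative equilibria rests on an observation of Field~\cite{F80} and Krupa~\cite{Kr}: near a group orbit, an equivariant vector field is a drift along the orbits plus a vector field on a slice, and only the latter matters for bifurcation. In a Hamiltonian system the natural parameter is the momentum, and one asks how many relative equilibria lie on each momentum level near a given relative equilibrium $m_e$. For a nondegenerate $m_e$ at which a compact group acts freely, Montaldi~\cite{Mo} found at least $\frac12\dim\cO+1$, where $\cO$ is a coadjoint orbit of the momentum isotropy group. Lerman and Singer~\cite{LS} proved persistence for torus actions that are not free. Montaldi and Tokieda~\cite{MT} treated extremal relative equilibria, and Wulff~\cite{Wu} noncompact groups.

Chossat, Lewis, Ortega, and Ratiu~\cite{CLOR} took up the degenerate case. They reduced the problem to a bifurcation equation on the kernel $V_0$ of a Hessian, coupled to a ``rigid residual equation'', and noted that this system is in general no longer variational. Besides a persistence theorem for Abelian groups, they obtained the following result~\cite[Theorem 5.2]{CLOR}. A maximal isotropy subgroup $\Sigma$ with $N(\Sigma)/\Sigma\simeq S^1$ generically gives $\frac12\dim V_0^\Sigma$ branches, provided that a commutation condition holds and that the rigid residual equation is satisfied identically.

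Later bifurcation results also carry substantial hypotheses. Ortega and Ratiu~\cite{OR} count relative equilibria on energy levels, under a definiteness assumption and, in the formally unstable case, a Morse--Bott assumption. Montaldi and Rodr\'{\i}guez-Olmos~\cite{MR} use kernels of cohomogeneity one, and Sommerfeld~\cite{So} studies generic Hamiltonians. Counts that need no genericity go back to the work of Weinstein~\cite{We} and Moser~\cite{Ms} on periodic orbits, where the group is a circle. Bartsch~\cite{Ba} extended them to indefinite signature. For water waves with the symmetry of a two--torus, such counts were obtained by Craig and Nicholls~\cite{CN} at regular momentum values, and recently by Barbieri, Berti, and Mazzucchelli~\cite{BBM} at singular ones.

The aim of this paper is a reduction that keeps the whole Hamiltonian structure, and a count of Weinstein--Moser type for arbitrary isotropy and for non--Abelian groups. After some preliminaries in Section~\ref{generators}, we construct in Section~\ref{reduction} a smooth symplectic submanifold that carries the nearby relative equilibria (Theorem~\ref{reduction theorem}). Unlike the usual Lyapunov--Schmidt manifold, it does not depend on the generator. The reduced equations are therefore the relative equilibrium equations of a single Hamiltonian system.

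Section~\ref{counting} contains the main result, Theorem~\ref{main}. It bounds the number of relative equilibria on a momentum level by a cup length of a symplectic quotient built from the linearization.

In Section~\ref{persistence} we evaluate this bound when the kernel is definite, a case that includes every nondegenerate $m_e$. Let $\mu$ be the momentum and $\xi$ the generator of $m_e$, let $K=G_{m_e}\cap G_\xi$, and let $\cO_\nu$ be a small coadjoint orbit of $G_\mu\cap G_\xi$. If the corresponding level of the linear model has a point with finite isotropy, there are at least
\begin{equation}\label{bound}
\tfrac12\left(\dim\cO_\nu+\dim V_0\right)-\dim K+1
\end{equation}
relative equilibria with momentum $\mu+\nu$. The numbers in~\cite{Mo} and~\cite{CLOR} are the cases $V_0=0$, $\dim K=0$ and $\dim\cO_\nu=0$, $\dim K=1$.

Section~\ref{bifurcation} treats indefinite kernels. There we remove the genericity assumption from~\cite[Theorem 5.2]{CLOR} and, when $G_\mu$ is compact, the two other provisos as well. It turns out that the dimension in that theorem must in general be replaced by a signature.

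Section~\ref{examples} shows that~(\ref{bound}) is optimal for all compact connected groups whenever the action on the level is free, and that the provisos that remain in Theorem~\ref{main} are needed. It ends with an application to waves with spherical symmetry. All phase spaces here are finite dimensional, so the theorems of~\cite{CN,BBM} are not special cases of ours.

\section{Relative equilibria and their generators}
\label{generators}

Let a Lie group $G$ act properly on a finite dimensional symplectic manifold $(M,\omega)$, with equivariant momentum map $\J:M\to\fg^*$, and let $h\in C^\infty(M)$ be invariant. We write $\zeta\cdot m=\zeta_M(m)$ for the infinitesimal action, $\Gamma^\circ$ for the identity component of a group $\Gamma$, and $V^\Gamma$ for a fixed point set. The relative equilibria, paired with their {\bfi generators}, form the $G$--invariant closed set
\[
\cR:=\{(m,\eta)\in M\times\fg\mid X_h(m)=\eta\cdot m\}
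=\{(m,\eta)\mid D(h-\J^\eta)(m)=0\}.
\]
Relative equilibria are {\bfi distinct} if they lie on different $G$--orbits.

Fix $(m_e,\xi)\in\cR$ and set $\mu:=\J(m_e)$ and $K:=G_{m_e}\cap G_\xi$. The group $K$ is compact. The vector field $X:=X_h-\xi_M$ is $G_\xi$--equivariant and vanishes at $m_e$. Its linearization $A$ at $m_e$ is infinitesimally symplectic and satisfies $A(\zeta\cdot m_e)=-[\xi,\zeta]\cdot m_e$. Let
\[
T_{m_e}M=E_0\oplus E_1,\qquad \fg=\fg_0\oplus\fg_1
\]
be the Fitting decompositions of $A$ and $\ad_\xi$. Thus each operator is nilpotent on the first summand and invertible on the second. All four spaces are $K$--invariant, and
\[
E_1=E_0^\omega,\qquad [\fg_0,\fg_i]\subset\fg_i,\qquad \fg_i\cdot m_e\subset E_i .
\]
Let $G_0$ be the connected Lie subgroup with Lie algebra $\fg_0$. Let $\cV\subset\fg_0$ be the open set of those $\eta$ for which $\ad_\eta$ is invertible on $\fg_1$. It contains $\xi$.

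\begin{lemma}\label{conjugation}
\begin{description}
\item[(i)] $\fg_{m_e}\cap\fg_0=\fk$.
\item[(ii)] Every element of $\fg$ near $\xi$ is carried into $\cV$ by an element of $G$ near the identity.
\item[(iii)] If $(m,\eta)\in\cR$ and $\eta\in\cV$, then $\J(m)$ annihilates $\fg_1$.
\item[(iv)] The relative equilibria that occur in a compact subset of $\cR\cap(M\times\cV)$ and lie on one $G$--orbit lie on finitely many $G_0$--orbits.
\end{description}
\end{lemma}

\begin{pf}
If $(m,\eta)\in\cR$, then $\Ad_k\eta-\eta\in\fg_m$ for all $k\in G_m$. By averaging, $\eta$ is the sum of an element of $\fg_m$ and an element fixed by $G_m$. Hence $\ad_\eta$ preserves $\fg_m$ and is semisimple on it. This proves (i).

For $\eta\in\cV$, the map $\kappa:\fg_1\times\fg_0\to\fg$, $\kappa(\zeta,\eta'):=\Ad_{\exp\zeta}\eta'$, is a local diffeomorphism at $(0,\eta)$. This gives (ii). Conservation of momentum gives $\ad_\eta^*\J(m)=0$, and (iii) follows.

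If (iv) fails, there is a sequence $(m_n,\eta_n)\to(m,\eta)$ in the compact set with the $m_n$ on one $G$--orbit and on pairwise different $G_0$--orbits. By properness, $m_n=g_n\cdot m$ with $g_n\to e$. The elements $\eta_n':=\Ad_{g_n}^{-1}\eta_n$ lie in $\eta+\fg_m$ and tend to $\eta$. By semisimplicity, the map
\[
G_m\times(\fg_m\cap\fg_\eta)\to\eta+\fg_m,\qquad (k,\alpha)\mapsto\Ad_k(\eta+\alpha),
\]
is a submersion at $(e,0)$. Multiplying $g_n$ on the right by elements of $G_m$ that tend to $e$, we may therefore assume that $\eta'_n\in\fg_\eta\subset\fg_0$. Write $g_n=\exp(\zeta_n)g_n'$, with $\zeta_n\to0$ in $\fg_1$ and $g_n'\to e$ in $G_0$. Then $\kappa(\zeta_n,\Ad_{g'_n}\eta_n')=\kappa(0,\eta_n)$. So $\zeta_n=0$ and $m_n\in G_0\cdot m$ for large $n$, a contradiction.
\end{pf}

By (ii), nothing is lost by considering only generators in $\fg_0$.

\section{The reduced Hamiltonian system}
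\label{reduction}

Since $A$ may have imaginary eigenvalues on $E_1$, one cannot expect a flow invariant manifold tangent to $E_0$. We ask only that the vector field be tangent to the manifold at the relative equilibria. We expand the unknown graph in generators of a module of equivariant maps, as in the equivariant transversality theory of Bierstone~\cite{Bi} and Field~\cite{F77}. The coefficients are invariant functions, so their derivatives along a relative equilibrium vanish. Dropping these derivatives turns the invariance equation into a finite system to which the Implicit Function Theorem applies.

\subsection{Two lemmas on equivariant vector fields}

We use the following theorem of Malgrange and Po\'enaru (see~\cite[Chapter XII]{GSS}). For two representations of a compact Lie group, the equivariant polynomial maps from one to the other form a finitely generated module over the invariant polynomials. Any set of generators also generates the smooth equivariant germs at $0$ over the smooth invariant germs.

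\begin{lemma}\label{graph}
Let $S_0$ and $S_1$ be representations of $K$. Let $Y=(Y_0,Y_1)$ be a smooth equivariant vector field near the origin of $S_0\oplus S_1$, with $Y(0)=0$ and $DY(0)=A_0\oplus A_1$, where $A_0$ is nilpotent and $A_1$ is invertible. Then there are smooth germs $\psi:S_0\to S_1$ and $\Pi:S_0\to{\rm Hom}(S_0,S_1)$ such that $\psi$ is equivariant, $\psi(0)=0$, $D\psi(0)=\Pi(0)=0$, and
\begin{align}
\Pi(x)(\alpha\cdot x)&=\alpha\cdot\psi(x)\qquad\text{for all }\alpha\in\fk,\label{graph1}\\
\Pi(x)\,Y_0(x,\psi(x))&=Y_1(x,\psi(x)).\label{graph2}
\end{align}
\end{lemma}

\begin{pf}
Let $\cP=\bigoplus\cP_d$ be the graded module of equivariant polynomial maps $S_0\to S_1$, and $\cI_+$ the ideal of invariant polynomials vanishing at $0$. Choose homogeneous generators $F_1,\dots,F_r$, of degrees $d_j$, whose classes form a basis of $\cP/\cI_+\cP$. Suppose that $a_j$ are smooth invariant germs with $\sum a_jF_j=R+O(|x|^{d+1})$, where $R\in\cP_d$. Reducing the Taylor expansion modulo $\cI_+\cP$ gives
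\begin{equation}\label{taylor}
a_j(0)=0\ \text{ if } d_j<d,\qquad \sum_{d_j=d}a_j(0)[F_j]=[R].
\end{equation}

Define $\cT F(x):=A_1F(x)-DF(x)A_0x$. On each $\cP_d$ this is the difference of an invertible and a nilpotent operator that commute, so it is invertible. By the Leibniz rule $\cT$ preserves $\cI_+\cP$. It therefore induces a graded automorphism of $\cP/\cI_+\cP$.

\smallskip\noindent\textbf{Step 1.} Fix $n\ge\max(2,d_1,\dots,d_r)$. There is a polynomial $p=p_2+\dots+p_n$, with $p_d\in\cP_d$, such that
\[
Y_1(x,p(x))-Dp(x)Y_0(x,p(x))=O(|x|^{n+1}).
\]
Indeed, the left side has no terms of degree less than $2$, and its term of degree $d$ is $\cT p_d$ plus an element of $\cP_d$ determined by $p_2,\dots,p_{d-1}$.

\smallskip\noindent\textbf{Step 2.} For $c\in\bR^r$ put $\psi_c:=p+\sum c_jF_j$ and
\[
\Delta(x,c):=Y_1(x,\psi_c(x))-D\psi_c(x)Y_0(x,\psi_c(x)).
\]
This germ is equivariant on $S_0\oplus\bR^r$, where $K$ acts trivially on $\bR^r$. Hence $\Delta=\sum\gamma_j(x,c)F_j(x)$ with smooth invariant $\gamma_j$. By Step~1 and~(\ref{taylor}), $\gamma_j(0,0)=0$. Since $p=O(|x|^2)$,
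\[
\frac{\partial\Delta}{\partial c_i}(x,0)=\cT F_i(x)+O(|x|^{d_i+1}).
\]
By~(\ref{taylor}) again, the matrix $(\partial\gamma_j/\partial c_i)(0,0)$ is block triangular with respect to the degree, and its diagonal blocks represent $\cT$ on $\cP/\cI_+\cP$. It is thus invertible. The system $\gamma_j(x,c)=0$, $1\le j\le r$, has a smooth solution $c(x)$ with $c(0)=0$, which is invariant by uniqueness.

\smallskip\noindent\textbf{Step 3.} Set
\[
\psi(x):=p(x)+\sum c_j(x)F_j(x),\qquad \Pi(x):=Dp(x)+\sum c_j(x)DF_j(x).
\]
Both vanish at $0$. Equation~(\ref{graph1}) expresses the equivariance of $\psi_c$ for fixed $c$, and~(\ref{graph2}) is the identity $\Delta(x,c(x))=0$. Differentiating~(\ref{graph2}) at $0$ gives $A_1D\psi(0)=0$, so $D\psi(0)=0$.
\end{pf}

Near a point of higher isotropy, a short vector $\alpha\cdot x$ may require a long $\alpha$. The next lemma shows that this does not happen to generators. Symmetry is used for a similar purpose, for a two--torus, in~\cite{BBM}.

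\begin{lemma}\label{lipschitz}
Fix an invariant norm on $\fk$. For each representation $V$ of $K$ there is a constant $C$ with the following property. Give $V$ any invariant inner product, and let $Y$ be an equivariant vector field with Lipschitz constant $\lambda$ on a ball about $0$. If $Y(x)\in\fk\cdot x$, then $Y(x)=\alpha\cdot x$ for some $\alpha$ with $|\alpha|\le C\lambda$.
\end{lemma}

\begin{pf}
After conjugation, $Y(x)=\alpha_0\cdot x$ with $\alpha_0$ in the Lie algebra $\ft$ of a fixed maximal torus. Decompose $x=x_0+x_1+\dots+x_n$ into isotypic components for this torus. Here $x_0$ is fixed, $x_i$ has weight $\pm w_i\ne0$ for $i\ge1$, and $|x_1|\ge\dots\ge|x_n|>0$.

Let $I$ be the set of $i\ge1$ for which $w_i$ is not in the span of $w_1,\dots,w_{i-1}$. For $i\in I$ put $x':=x_0+\dots+x_{i-1}$. This point is annihilated by $\bigcap_{1\le j<i}\ker w_j$, and hence so is $Y(x')$. Thus $Y(x')$ has no component of weight $\pm w_i$, and
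\[
|w_i(\alpha_0)|\,|x_i|\le|Y(x)-Y(x')|\le\lambda|x-x'|\le\lambda\sqrt{\dim V}\,|x_i|.
\]
Let $\alpha\in\ft$ be the shortest vector with $w_i(\alpha)=w_i(\alpha_0)$ for all $i\in I$. These weights span the remaining $w_j$, so $\alpha\cdot x=\alpha_0\cdot x$. Since $V$ has only finitely many sets of weights, $|\alpha|\le C\lambda$.
\end{pf}

\subsection{The reduction theorem}

\begin{theorem}\label{reduction theorem}
Let $G$ act properly on $(M,\omega)$ with an equivariant momentum map, and let $m_e$ be a relative equilibrium of the invariant Hamiltonian $h$, with generator $\xi$. There is a smooth $K$--invariant symplectic submanifold $W$ through $m_e$, with $T_{m_e}W=E_0$, such that $\zeta_M$ is tangent to $W$ for all $\zeta\in\fg_0$ and the following hold.
\begin{description}
\item[(W1)] If $(m,\eta)\in\cR$ is close enough to $(m_e,\xi)$ and $\eta\in\fg_0$, then $m\in W$.
\item[(W2)] For $\eta\in\fg_0$, every critical point of $(h-\J^\eta)|_W$ is a critical point of $h-\J^\eta$.
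\item[(W3)] If $m_n\to m_e$ are relative equilibria of $h|_W$ with generators in $\fg_0$, then these generators can be chosen to converge to $\xi$.
\end{description}
If $\fg_0=\fg_\xi$, then $W$ can be taken to be $G_\xi$--invariant.
\end{theorem}

\begin{pf}
Choose $K$--invariant splittings $\fg_0=\fk\oplus\fn$ and $E_0=\fn\cdot m_e\oplus S_0$, and put $S:=S_0\oplus E_1$. Let $\sigma$ be the restriction to a small ball in $S$ of the exponential map of a $K$--invariant metric at $m_e$. By Lemma~\ref{conjugation}(i), $(\beta,s)\mapsto\exp(\beta)\cdot\sigma(s)$ is a local diffeomorphism $\fn\times S\to M$. Following~\cite{F80,Kr}, write
\[
X(\sigma(s))=b(s)\cdot\sigma(s)+T_s\sigma\,Y(s),
\]
where $b:S\to\fn$ and $Y:S\to S$ are smooth and equivariant, and vanish at $0$. For $\beta\in\fn$ and $\alpha\in\fk$,
\begin{equation}\label{slice equation}
(\sigma(s),\xi+\beta+\alpha)\in\cR\iff \beta=b(s)\ \text{ and }\ Y(s)=\alpha\cdot s.
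\end{equation}
The map $DY(0)$ is induced by $A$ on $T_{m_e}M/\fg_0\cdot m_e\simeq S$. So Lemma~\ref{graph} applies with $S_1=E_1$. Define
\[
W:=\{\exp(\beta)\cdot\sigma(x,\psi(x))\mid(\beta,x)\text{ in a small ball in }\fn\times S_0\}.
\]
It is $K$--invariant and tangent to $E_0$, hence symplectic. Every element of $G_0$ near $e$ has the form $\exp(\beta)k$ with $\beta\in\fn$ and $k\in K$. Thus $W$ is locally $G_0$--invariant, and it suffices to check (W1)--(W3) at points of the form $\sigma(s)$. If $\fg_0=\fg_\xi$, then $\sigma$ is a slice for $G_\xi$, and we replace $W$ by the $G_\xi$--saturation of $\sigma({\rm graph}\,\psi)$.

To prove (W1), let $Y(x,y)=\alpha\cdot(x,y)$ with $x$, $y$, and $\alpha$ small. By~(\ref{graph1}),
\[
\alpha\cdot(y-\psi(x))=Y_1(x,y)-\Pi(x)Y_0(x,y).
\]
By~(\ref{graph2}) the right side vanishes for $y=\psi(x)$. It therefore equals $B(y-\psi(x))$, with an operator $B$ close to $A_1$. Since $B-\alpha$ is invertible, $y=\psi(x)$.

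To prove (W2), let $s=(x,\psi(x))$ and $m=\sigma(s)$, and consider the subspace
\[
{\mathcal D}_m:=\fn\cdot m\oplus T_s\sigma({\rm graph}\,\Pi(x))\subset T_mM.
\]
It contains $\fg_0\cdot m$ by~(\ref{graph1}), and $X(m)$ by~(\ref{graph2}). At $m_e$ it equals $E_0$, so after shrinking $W$ we have ${\mathcal D}_m\cap(T_mW)^\omega=0$. If $m$ is a critical point of $(h-\J^\eta)|_W$, then $X_h(m)-\eta\cdot m$ lies in this intersection, and so it vanishes.

To prove (W3), let $m_n=\sigma(s_n)$ with $s_n=(x_n,\psi(x_n))$. By (W2) and~(\ref{slice equation}), $Y(s_n)=\alpha_n\cdot s_n$ for some $\alpha_n\in\fk$. The equivariant vector field $Y_0(x,\psi(x))$ on $S_0$ has linear part $A_0$. Given $\epsilon>0$, the norm of $A_0$ is at most $\epsilon$ for the invariant inner product $\sum_{j\ge0}\epsilon^{-2j}\langle A_0^jx,A_0^jx'\rangle$. The vector field then has Lipschitz constant $2\epsilon$ on a small ball. Since $\epsilon$ is arbitrary, Lemma~\ref{lipschitz} gives $\alpha_n'\to0$ with $\alpha'_n\cdot x_n=\alpha_n\cdot x_n$. By~(\ref{graph1}), $\alpha_n'\cdot s_n=\alpha_n\cdot s_n$. Hence $\xi+b(s_n)+\alpha_n'$ is a generator of $m_n$.
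\end{pf}

\section{The number of relative equilibria on nearby momentum levels}
\label{counting}

Put $L:=G_\mu\cap G_\xi$. From now on we assume the following condition.
\begin{description}
\item[(C)] The space $\fg_0$ has an $\Ad_L$--invariant inner product.
\end{description}
It holds if $G_\mu$, or just $L$, is compact, and also if $G$ is Abelian. Since $\xi\in\fl$, the operator $\ad_\xi$ is then both skew and nilpotent on $\fg_0$, so $\fg_0=\fg_\xi$. Take orthogonal splittings $\fl=\fk\oplus\fm$ and $\fg_\xi=\fl\oplus\fq$. We regard the duals of these spaces as subspaces of $\fg^*$, by means of $\fg=\fk\oplus\fm\oplus\fq\oplus\fg_1$.

The operator $A$ induces an operator $A_N$ on the symplectic normal space $N:=\ker D\J(m_e)/\fg_\mu\cdot m_e$. The space $V_0:=\ker A_N$ is the kernel of the Hessian of $h-\J^\xi$ on $N$. The generalized kernel $N_0$ of $A_N$ is a symplectic representation of $K$, with momentum map $\langle\J_0(v),\alpha\rangle=\frac12\omega(\alpha\cdot v,v)$. Set
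\[
Q:=\fm^*\times N_0,\qquad \Phi(\rho,v):=\rho+\J_0(v)\in\fl^*,
\]
and give $Q$ a $K$--invariant inner product.

For $\nu\in\fl^*$, let $\cO_\nu$ be the coadjoint orbit of $L^\circ$ through $\nu$. It is compact, because $\fl$ has an invariant inner product. For a closed subgroup $\Sigma\subset K$, with normalizer $N_K(\Sigma)$, define
\[
Z_\nu:=\Phi^{-1}(\cO_\nu),\qquad P_\nu:=Z_\nu/K^\circ,\qquad P^\Sigma_\nu:=Z_\nu^\Sigma/N_K(\Sigma)^\circ .
\]
We may identify $Z_\nu$ with $\{(\lambda,v)\in\cO_\nu\times N_0\mid\lambda|_\fk=\J_0(v)\}$. Thus $P_\nu$ is a symplectic quotient of $\cO_\nu\times N_0$, possibly singular. A $\Sigma$--fixed element of $\fk^*$ is determined by its restriction to $\fk^\Sigma$, so $P_\nu^\Sigma$ is likewise a symplectic quotient of $\cO_\nu^\Sigma\times N_0^\Sigma$. These spaces are semialgebraic, and hence triangulable. They depend on $h$ only through $\xi$ and $N_0$.

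\begin{definition}
A class $\tau\in H^*(P;\bR)$ is {\bfi interior} if it vanishes on the complement of some compact subset of $P$. The {\bfi interior length} $\ell(P)$ is the largest number $k+1$ such that $\tau a_1\cdots a_k\neq0$ for an interior class $\tau$ and classes $a_i$ of positive degree. If all interior classes vanish, $\ell(P):=0$.
\end{definition}

For compact nonempty $P$ this is the cup length plus one.

To relate $Q$ to $M$, we use the Marle--Guillemin--Sternberg normal form (see~\cite{GS,ORbook}) of the $G_\xi$--manifold $W$. Since $\fg_1\cdot m_e\subset E_0^\omega$, the symplectic normal space of $W$ at $m_e$ is
\[
\left(E_0\cap(\fg\cdot m_e)^\omega\right)/\,\fl\cdot m_e=N_0 .
\]
The normal form identifies a neighborhood of $G_\xi\cdot m_e$ in $W$ with a neighborhood of the zero section in $G_\xi\times_KQ$. The momentum map of $G_\xi$ becomes $[g,z]\mapsto\Ad^*_{g^{-1}}(\mu+\Phi(z))$. We identify a small $z\in Q$ with the point $[e,z]$ of $M$.

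The alternative in the next theorem is modeled on that of Bartsch~\cite{Ba} for periodic orbits.

\begin{theorem}\label{main}
Let $G$ act properly on $(M,\omega)$ with an equivariant momentum map, and let $m_e$ be a relative equilibrium of the invariant Hamiltonian $h$, with momentum $\mu$ and generator $\xi$. Assume {\rm(C)}, and let $\Sigma$ be any closed subgroup of $K$. Then at least one of the following holds.
\begin{description}
\item[(a)] There is a compact connected set of $\Sigma$--fixed relative equilibria in $W$, all with momentum $\mu$ and energy $h(m_e)$, that contains $m_e$ and meets infinitely many $G$--orbits.
\item[(b)] For every neighborhood $\cU$ of $(m_e,\xi)$ there is a $\delta>0$ such that, whenever $0<|\nu|<\delta$, each connected component $P$ of $P_\nu^\Sigma$ contains at least $\ell(P)$ points represented by distinct relative equilibria $m$. Each of these is fixed by $\Sigma$, has $\J(m)\in\mu+\cO_\nu$, and has a generator $\eta$ with $(m,\eta)\in\cU$.
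\end{description}
If $\J_0$ has no zero in $N_0^\Sigma\setminus\{0\}$, then {\rm(b)} holds.
\end{theorem}

The number $\delta$ does not depend on the direction of $\nu$. An element of $L^\circ$ moves each of the points in (b) to the level $\J^{-1}(\mu+\nu)$.

\subsection{Gradient--like flows on the quotients}

The manifold $M_0:=L\times_KQ$ is the symplectic quotient of $T^*L\times N_0$ by $K$. Near its zero section it is a symplectic submanifold of $W$, the cross section of~\cite{GS,LS}.

The Hamiltonian vector field of $h|_W$ is tangent to this submanifold. To see this, write its value at $[e,z]$ as $\zeta\cdot[e,z]+\dot z$, with $\zeta\in\fm\oplus\fq$ and $\dot z\in Q$. Conservation of momentum gives $\ad^*_\zeta(\mu+\Phi(z))\in\fl^*$. Since $[\fl,\fq]\subset\fq$, the $\fq$--component $\zeta'$ of $\zeta$ satisfies $\langle\mu+\Phi(z),[\zeta',\fq]\rangle=0$. The form $\langle\mu,[\cdot,\cdot]\rangle$ is nondegenerate on $\fq$, so $\zeta'=0$ for small $z$.

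A $K$--invariant function $f$ on $Q$ is the same as an $L$--invariant Hamiltonian on $M_0$. We call $z$ a relative equilibrium of $f$ if $[e,z]$ is one. Let $\bar h$ be a compactly supported invariant function on $Q$ that agrees with $h$ near $0$. By the preceding paragraph and (W2), the small relative equilibria $z$ of $\bar h$ are relative equilibria of $h$. By (W3) they have generators in $\fg_\xi$ that tend to $\xi$ as $z\to0$. By Lemma~\ref{conjugation}(iii), their full momentum is $\mu+\Phi(z)$.

\begin{lemma}\label{flow}
For every invariant $f\in C^\infty(Q)$ there is a smooth equivariant vector field $\cG_f$ on $Q$ whose flow preserves every $Z_\nu$. It vanishes at the relative equilibria of $f$, and $Df\cdot\cG_f<0$ everywhere else.
\end{lemma}

\begin{pf}
Write $X_f[e,z]=\zeta_f(z)\cdot[e,z]+\bar X_f(z)$, with $\zeta_f(z)\in\fm$. The vector field $\bar X_f$ on $Q$ is equivariant, and conservation of momentum gives $D\Phi\cdot\bar X_f=\ad^*_{\zeta_f}\Phi$. Let $f_1,\dots,f_n$ generate the invariant polynomials on $Q$, and put
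\[
\cG_f:=-\sum_i(Df\cdot\bar X_{f_i})\,\bar X_{f_i}.
\]
Along its integral curves, $\Phi$ stays in one coadjoint orbit. By antisymmetry of the Poisson bracket,
\[
Df\cdot\cG_f=-\sum_i(Df\cdot\bar X_{f_i})^2=-\sum_i(Df_i\cdot\bar X_f)^2 .
\]
The point $z$ is a relative equilibrium exactly when $\bar X_f(z)\in\fk\cdot z$, and then all terms vanish. Otherwise $\bar X_f(z)$ is a $K_z$--fixed vector not tangent to the orbit. By the Slice Theorem, some smooth invariant function has nonzero derivative along it. That function is a smooth function of the $f_i$~\cite{Sc}, so some $Df_i\cdot\bar X_f(z)$ is nonzero.
\end{pf}

By equivariance, these flows descend to each $P_\nu^\Sigma$.

\begin{lemma}\label{core}
There is a constant $C>0$ with the following property. For every $\nu\ne0$ and every component $P$ of $P^\Sigma_\nu$, the set
\[
\Omega:=\{[\rho,v]\in P\mid |v|^2\le C|\nu|\}
\]
is a compact deformation retract of $P$, and every interior class vanishes on $P\setminus\Omega$.
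\end{lemma}

\begin{pf}
On $Z_\nu$ we have $|\rho|\le|\nu|$ and $|\J_0(v)|\le|\nu|$. In particular $f(\rho,v):=|v|^2$ is proper there. Let $(\rho,v)\in Z_\nu$ be a relative equilibrium of $f$. Varying only $v$ in the critical point equation gives $Df(v)=D\J_0^\alpha(v)$ for some $\alpha\in\fk$. By Lemma~\ref{lipschitz}, applied to the linear Hamiltonian vector field of $|v|^2$ on $N_0$, we may take $|\alpha|\le C'$, with $C'>0$ independent of $\nu$. Euler's identity then gives $|v|^2=\langle\J_0(v),\alpha\rangle\le C'|\nu|$.

Consequently the flow of $\cG_f/(Df\cdot\cG_f)$ identifies the part $\{f>C'|\nu|\}$ of $P$ with the product of a level set, possibly empty, and the interval $(C'|\nu|,\infty)$. Both assertions follow, with $C=2C'$.
\end{pf}

\subsection{Proof of Theorem~\ref{main}}

Let $\varphi_t$ be the flow of $\cG_{\bar h}$. It is complete and fixes $0$. Given $\cU$, choose a closed ball $B\subset Q$ about $0$ so small that the rest points in $B$, with suitable generators, lie in a compact subset of $\cR\cap\cU\cap(M\times\cV)$. Call an orbit segment in $Z_\nu^\Sigma$ a {\bfi return segment} if both of its end points satisfy $|v|^2\le C|\nu|$. These end points tend to $0$ uniformly as $\nu\to0$.

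\smallskip\noindent\textbf{Step 1.} Suppose that there are return segments leaving $B$ for a sequence $\nu_n\to0$. We show that (a) holds.

Since $\bar h$ is monotone along orbits, it tends to $\bar h(0)$ uniformly on these segments. Cut each segment where it first meets $\partial B$. A subsequence of the initial pieces converges, in the Hausdorff metric, to a compact connected set ${\mathcal C}\subset Z_0^\Sigma\cap B$. This set joins $0$ to $\partial B$, and $\bar h=\bar h(0)$ on it.

Let $y\in{\mathcal C}\setminus\{0\}$ be the limit of points $y_n$ on the pieces. Since $0$ is a rest point, the time needed to reach $y_n$ tends to infinity. So $\varphi_{-1}(y_n)$ is eventually on the piece too, and $\bar h(\varphi_{-1}(y))=\bar h(y)$. Thus $y$ is a rest point.

The set ${\mathcal C}$ meets every small sphere about $0$, hence infinitely many $K$--orbits. Different $K$--orbits in $Q$ lie on different $G_\xi$--orbits. By Lemma~\ref{conjugation}(iv), ${\mathcal C}$ meets infinitely many $G$--orbits, which proves (a).

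If $\J_0$ has no zero in $N_0^\Sigma\setminus\{0\}$, then $Z_0^\Sigma=\{0\}$ and this case cannot occur.

\smallskip\noindent\textbf{Step 2.} We may now assume that there is a $\delta>0$ such that all return segments with $0<|\nu|<\delta$ stay in $B$. Fix such a $\nu$ and a component $P$ with $\ell(P)=k+1\ge1$. Let $P_B$ be the compact part of $P$ represented by points of $B$, and let $F\subset P_B$ be the image of the rest points.

Suppose that $F$ is infinite. For $z\in Q^\Sigma$, the compact manifold $(K\cdot z)^\Sigma$ has tangent space $\fk^\Sigma\cdot z$ at $z$, so it consists of finitely many $N_K(\Sigma)^\circ$--orbits. Hence $F$ represents infinitely many $K$--orbits. As in Step~1, it represents infinitely many $G$--orbits, and we are done.

\smallskip\noindent\textbf{Step 3.} Suppose that $F$ is finite. We show that $\bar h$ takes at least $k+1$ values on $F$, which completes the proof. The argument adapts the cup length estimates of Floer~\cite{Fl} and Hofer~\cite{Ho}.

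Let $\tau a_1\cdots a_k\ne0$, with $\tau$ interior and the $a_i$ of positive degree. Let $O\subset P$ be a disjoint union of contractible open neighborhoods of the points of $F$. Each $\varphi_t$ is homotopic to the identity. So for $t>0$, the class $a_i$ vanishes on $\varphi_{it}^{-1}(O)$, and by Lemma~\ref{core} the class $\tau$ vanishes on $\varphi_{(k+1)t}^{-1}(P\setminus\Omega)$. The product is nonzero on $\Omega$, so these $k+1$ open sets do not cover $\Omega$. We obtain a point $x_t\in\Omega$ with
\[
\varphi_{it}(x_t)\notin O\quad(1\le i\le k),\qquad \varphi_{(k+1)t}(x_t)\in\Omega .
\]
Its orbit up to time $(k+1)t$ is the image of a return segment, and so lies in $P_B$.

Along some sequence $t\to\infty$, the limits $y_i:=\lim\varphi_{it}(x_t)$ exist for $0\le i\le k$. The limit sets of any orbit that stays in $P_B$ lie in $F$, because $\bar h$ is constant on them. The forward orbit of $y_0$ stays in $P_B$, so $F\ne\emptyset$. For $i\ge1$, the whole orbit of $y_i$ stays in $P_B$ and $y_i\notin F$. Along this orbit $\bar h$ decreases strictly, from a value $c_i^-\in\bar h(F)$ to a value $c_i^+\in\bar h(F)$. Monotonicity along the orbit of $x_t$ gives $c_i^+\ge c_{i+1}^-$. Hence $c_1^->c_1^+>c_2^+>\dots>c_k^+$.\ \ $\blacksquare$

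\begin{remark}\normalfont
For smooth data we do not assert that the solutions on different levels line up into curves. For real analytic data they do. Fix $\nu\neq0$ and assume (b). By scaling, $n:=\ell(P^\Sigma_{s\nu})$ does not depend on $s>0$. Consider the tuples formed by a number $s>0$ and $n$ distinct $\Sigma$--fixed relative equilibria with momenta in $\mu+\cO_{s\nu}$, paired with generators and lying near $(m_e,\xi)$. By properness, these tuples form a subanalytic set. By (b) and the Curve Selection Lemma, there are $n$ analytic branches issuing from $(m_e,\xi)$.\ \ $\blacklozenge$
\end{remark}

\section{Persistence in Hamiltonian systems with a definite kernel}
\label{persistence}

An invariant subspace of a symplectic representation will be called {\bfi definite} if the quadratic momentum map vanishes on it only at the origin. For example, $V_0$ is definite if $V_0=0$, or if $\J_0^\alpha$ is positive definite on $V_0$ for a single $\alpha\in\fk$. The condition puts no restriction on the signature of the Hessian of $h-\J^\xi$.

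\begin{theorem}\label{definite}
In the setting of Theorem~\ref{main}, suppose that $V_0$ is definite. Then $N_0=V_0$. For every small $\nu\ne0$ with $P_\nu\ne\emptyset$, there are at least
\[
\tfrac12\dim P_\nu+1
\]
distinct relative equilibria with momentum in $\mu+\cO_\nu$. Together with suitable generators, they tend to $(m_e,\xi)$ as $\nu\to0$. If some point of $Z_\nu$ has finite isotropy, their number is at least~{\rm(\ref{bound})}.

Conversely, every element of $\cR$ near $(m_e,\xi)$ is conjugate to one with momentum $\mu+\nu$, for some small $\nu$ with $P_\nu\neq\emptyset$.
\end{theorem}

\begin{pf}
The space $\ker A_N\cap{\rm range}\,A_N$ is invariant and isotropic, so $\J_0$ vanishes on it. It is therefore zero, and $N_0=V_0$. Hence $\J_0$ is proper, $P_\nu$ is compact, and alternative (b) holds for the trivial subgroup $\Sigma$.

Sjamaar~\cite[Theorem 5.5 and Corollary 7.6]{Sj} proved that a compact connected symplectic quotient of dimension $2d$ by a compact group, singular or not, has a class $a\in H^2(\,\cdot\,;\bR)$ with $a^d\neq0$. Taking $\tau=1$, we get $\ell(P)\ge\frac12\dim P_\nu+1$ for a component $P$ of top dimension. Near a point with finite isotropy, $P_\nu$ is an orbifold of dimension $\dim\cO_\nu+\dim V_0-2\dim K$. This gives~(\ref{bound}).

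For the converse, Lemma~\ref{conjugation}(ii) and (W1) let us conjugate the relative equilibrium to a small point $z\in Q$ with generator in $\cV$. By Lemma~\ref{conjugation}(iii), its momentum is $\mu+\Phi(z)$.
\end{pf}

\begin{remark}\normalfont
If $V_0=0$, the theorem says that $m_e$ persists to exactly those small orbits $\cO_\nu$ that meet the annihilator of $\fk$. If in addition $\fl$ is Abelian, each nonempty $Z_\nu$ is a point. Near $m_e$, the manifold $W$ then consists of relative equilibria, and its dimension is $\dim G_\xi+\dim L-2\dim K$. For Abelian $G$ this is the symplectic manifold of~\cite{LS} and~\cite[Corollary 4.4]{CLOR}.\ \ $\blacklozenge$
\end{remark}

\section{Bifurcation of relative equilibria with an indefinite kernel}
\label{bifurcation}

If $N_0$ is not definite, the spaces $P_\nu$ need not be compact. We show that opposite summands of $N_0$ can often be cancelled. Write $\bar U$ for the symplectic representation $U$ with the sign of its form reversed.

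\begin{proposition}\label{cancel}
Let a compact connected group $\Gamma$ act in a Hamiltonian fashion on a compact connected symplectic manifold $\cO$. For a symplectic representation $V$, let $P(V)$ be the symplectic quotient of $\cO\times V$ at zero. Suppose that $V=V'\oplus U\oplus\bar U$ with $V'\oplus U$ definite, that $\Gamma$ acts locally freely on the zero level in $\cO\times V$, and that $P(V')\ne\emptyset$. Then
\[
\ell(P(V))\ge d+1,\qquad d:=\tfrac12(\dim\cO+\dim V')-\dim\Gamma .
\]
\end{proposition}

\begin{pf}
The spaces $P(V')\subset P(V'\oplus U)\subset P(V)$ are symplectic orbifolds. The first two are compact, and the first has dimension $2d$. Let $a$ be the symplectic class. Let $\tau$ be the real Euler class of the orbifold vector bundle associated with $U$, which is also the real bundle associated with $\bar U$.

The $\bar U$--coordinate is a section of this bundle that vanishes only on $P(V'\oplus U)$, so $\tau$ is interior. Over $P(V'\oplus U)$, the $U$--coordinate is a section that vanishes exactly on $P(V')$. It is transverse to zero, because the momentum map of $U$ is quadratic. Therefore
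\[
\int_{P(V'\oplus U)}\tau\,a^d=\pm\int_{P(V')}a^d\neq0,
\]
and $\tau a^d\ne0$.
\end{pf}

Take $\Gamma=K^\circ$, $\cO=\cO_\nu$, and $V=N_0$. Under the hypotheses of the proposition, alternative (b) then gives the bound~(\ref{bound}) with $V'$ in place of $V_0$.

We now specialize to the situation of~\cite[Theorem 5.2]{CLOR}. Let $\Sigma\subset K$ be a closed subgroup, with Lie algebra $\fs$, such that $(N_K(\Sigma)/\Sigma)^\circ$ is a circle acting freely on $V_0^\Sigma\setminus\{0\}$. This holds for every maximal isotropy subgroup of complex type when $V_0^K=0$. Let $\alpha\in\fk^\Sigma\cap\fs^\perp$ generate the circle.

The circle also acts freely on $N_0^\Sigma\setminus\{0\}$. Indeed, the fixed space of any subgroup is $A_N$--invariant, so if it is nonzero it contains a nonzero vector of $V_0$. Hence $N_0^\Sigma\simeq\bC^{n_+}\oplus\bar\bC^{n_-}$, where $(2n_+,2n_-)$ is the signature of $\J_0^\alpha$ on $N_0^\Sigma$. Choose the sign of $\alpha$ so that $n_+\ge n_-$.

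\begin{theorem}\label{complex}
In the setting of Theorem~\ref{main}, let $\Sigma$ be as above and suppose that $n_+>n_-$. Then either alternative {\rm(a)} holds, or there is a $\nu_0\in\fl^*$ with the following property. For every small $s>0$, there are at least $n_+-n_-$ distinct relative equilibria with momentum in $\mu+\cO_{s\nu_0}$ that are fixed by $\Sigma$ but not by the circle. They tend to $m_e$ as $s\to0$.

If $\J_0^\alpha$ is definite on $V_0^\Sigma$, the second conclusion always holds, and the number is $\frac12\dim V_0^\Sigma$.
\end{theorem}

\begin{pf}
Identify $\fl^*$ with $\fl$. We have $\fl^\Sigma=\fs^\Sigma\oplus\fc$, where $\fs^\Sigma$ is central and $\fc:=\fl^\Sigma\cap\fs^\perp$ is an ideal containing $\alpha$. Let $\ft$ be a maximal Abelian subalgebra of $\fc$ containing $\alpha$. Choose $\nu_0\in\ft$ such that $\langle\nu_0,\alpha\rangle>0$ and $\langle w\nu_0,\alpha\rangle\ne0$ for every $w$ in the Weyl group of $\fc$.

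Let $\nu=s\nu_0$. The component $\cO$ of $\cO_\nu^\Sigma$ through $\nu$ is the adjoint orbit of $\nu$ in $\fc$. The part of $Z_\nu^\Sigma$ over it is
\[
\{(\lambda,v)\in\cO\times N_0^\Sigma\mid\langle\lambda,\alpha\rangle=\J_0^\alpha(v)\}.
\]
A fixed point of the circle in this set would have $v=0$, $\langle\lambda,\alpha\rangle=0$, and $[\lambda,\alpha]=0$. Then $\lambda$ would be conjugate to some $w\nu$ under the centralizer of $\alpha$, contrary to the choice of $\nu_0$. So the action is locally free.

Apply Proposition~\ref{cancel} with $V'=\bC^{n_+-n_-}$ and $U=\bC^{n_-}$. The space $P(V')$ is nonempty because $\langle\nu,\alpha\rangle>0$. We obtain a component of $P_\nu^\Sigma$ over $\cO$ with interior length at least $\frac12\dim\cO+n_+-n_-$, and Theorem~\ref{main} applies.

If $\J_0^\alpha$ is definite on $V_0^\Sigma$, then $N_0^\Sigma=V_0^\Sigma$ by the argument in Theorem~\ref{definite}. So $n_-=0$ and (b) holds.
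\end{pf}

\begin{remark}\normalfont
In~\cite[Theorem 5.2]{CLOR} condition (C) is not imposed, but the rigid residual equation is assumed. Genericity can be removed in that setting as well. Take the normal form of $M$ itself, and apply Theorem~\ref{complex} to the compact group $K$ acting on $N$, with Hamiltonian $v\mapsto(h-\J^\xi)[e,0,v]$ and generator $0$. The relative equilibria so obtained solve the bifurcation equation of~\cite{CLOR} with zero $\fm^*$--component. The assumed rigid residual equation makes them relative equilibria of $h$.\ \ $\blacklozenge$
\end{remark}

\section{Examples}
\label{examples}

\subsection{Optimality of the bounds}

We use two results of Takens~\cite{Ta}. First, a closed simply connected manifold of dimension $n\ge6$ carries a smooth function with at most $n/2+1$ critical points. Second, in dimension at least three, the critical points of a Morse function on one connected level set can be merged into a single critical point.

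\begin{proposition}\label{sharp}
Let $K\subset L$ be compact connected groups, and let $V'$ and $U$ be symplectic representations of $K$ with $V'$ definite. Let $\nu\in\fl^*\setminus\{0\}$ be such that the set $Z_\nu$ formed with $V'$ is nonempty and $K$ acts freely on it. Then there is a system with $G=L$, $G_{m_e}=K$, $\mu=0$, $\xi=0$, and $N_0=V_0=V'\oplus U\oplus\bar U$, for which {\rm(a)} fails and which has exactly
\[
d+1=\tfrac12(\dim\cO_\nu+\dim V')-\dim K+1
\]
distinct relative equilibria with momentum in $\cO_{s\nu}$, for every $s>0$.
\end{proposition}

\begin{pf}
The quotient $P':=Z_\nu/K$ is a closed manifold of dimension $2d$. Its diffeomorphism type does not change when $\nu$ is moved to a nearby rational point of the same face of the Weyl chamber. By the Kempf--Ness correspondence~\cite[Chapter 8]{MFK}, it is then a geometric invariant theory quotient of the rational variety $\cO_\nu\times V'$. Thus $P'$ is diffeomorphic to a smooth projective unirational variety. Such a variety is simply connected~\cite{Se}, and it is rational if $d\le2$, by the theorems of L\"uroth and Castelnuovo.

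It follows that $P'$ carries a function with at most $d+1$ critical points. This is clear for $d\le1$, and for $d\ge3$ it is the first result of Takens. A rational surface has a Morse function with one minimum, one maximum, and all other critical points of index two on one connected level, so the second result settles $d=2$. The cup length shows that the number is exactly $d+1$.

Extend this function to an invariant function $f$ on $\fm^*\times V'$, and normalize $|\nu|=1$. Put
\[
h'(\rho,v):=e^{-1/s}f\left(\rho/s,\,v/\sqrt s\right),\qquad s:=|\rho+\J_0(v)| .
\]
Since $V'$ is definite, $s$ vanishes only at the origin and the argument of $f$ stays bounded. So $h'$ is smooth, and flat at the origin.

The diagonal and the antidiagonal of $U\oplus\bar U$ are complementary invariant Lagrangian subspaces. Thus $U\oplus\bar U\simeq T^*U$. In canonical coordinates $(x,y)$ given by an invariant inner product, put
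\[
g(x,y):=\langle x,y\rangle\left(|x|^2+|y|^2\right).
\]
Take $M=L\times_K(\fm^*\times V'\times T^*U)$ and $h=h'+g$. Along the Hamiltonian flow,
\begin{equation}\label{escape}
\frac{d}{dt}\,\frac{|x|^2-|y|^2}{2}=\left(|x|^2+|y|^2\right)^2+4\langle x,y\rangle^2 .
\end{equation}
Invariant functions are constant along relative equilibria, so these all have $x=y=0$. Those with momentum zero form the orbit of $m_e=[e,0]$. Those with momentum in $\cO_{s\nu}$ correspond to the critical points of $f$ on $P'$.
\end{pf}

With $U=0$, this shows that~(\ref{bound}) cannot be improved. With $K=L=S^1$, $V'=\bC^{n_+-n_-}$, and $U=\bC^{n_-}$, it shows the same for the number $n_+-n_-$ in Theorem~\ref{complex}. We do not claim that $\ell(P)$ is optimal for every singular or noncompact quotient.

\begin{remark}\normalfont
For the circle acting on $\bC^n\oplus\bar\bC^n$, equation~(\ref{escape}) shows that the origin is an isolated relative equilibrium of $g$. This survives small changes of the quartic terms and arbitrary changes of higher order, and there are no cubic invariants. So the bound $\frac12\dim V_0^\Sigma$ fails for an open set of Hamiltonians with this quadratic part. The definiteness of $\J_0^\alpha$ on $V_0^\Sigma$, which is used in the proof of~\cite[Theorem 5.2]{CLOR}, has to be read as a hypothesis of that theorem.\ \ $\blacklozenge$
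\end{remark}

\subsection{Necessity of the remaining provisos}

Alternative (a) cannot be deleted. Let the circle act on $M=\bC^{n_+}\oplus\bar\bC^{n_-}$ with $n_+>n_-\ge1$, so that $\ell(P_\nu)\ge1$ for $\nu>0$. The manifold $P_1$ is connected and not compact, so it carries a smooth function $f$ without critical points. Put $h(v):=\chi(\J(v))\,f[v/\sqrt{\J(v)}\,]$ where $\J(v)>0$, and $h:=0$ elsewhere. Here $\chi=\sum\epsilon_j\chi_j$, where $(\chi_j)$ is a partition of unity on $(0,\infty)$ with compact supports. If the $\epsilon_j>0$ decrease fast enough, then $h$ is smooth and flat at $0$. It has no relative equilibrium with positive momentum.

Condition (C) cannot be deleted from Theorem~\ref{definite}. Let $G$ be the Heisenberg group and $M=T^*G$. Let $p_1,p_2,p_3$ be invariant functions, linear on the fibers, with $\{p_2,p_1\}=p_3$ and $p_3$ central, and take $h=p_1p_3$. The points of the zero section are equilibria with $N=0$. But $\dot p_2=p_3^2$, so no momentum value with nonzero central component carries a relative equilibrium.

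\subsection{Resonant waves}

Let $G$ be a $k$--torus fixing $m_e$, and let $V_0=\bC^n$ have weights that span $\fg^*$ and lie in an open half space. Every $\nu$ in the interior of the cone $\J_0(V_0)$ is the momentum of a vector with no zero coordinate, and such a vector has finite isotropy. Theorem~\ref{definite} gives $n-k+1$ relative equilibria for each small $\nu$ of this kind, whether or not it is a regular value. For $k=2$ this is the total number found for water waves in~\cite{BBM}.

For a non--Abelian example, let $G=SO(3)\times S^1$ fix $m_e$, and let $\xi$ be tangent to the circle factor. Suppose that $V_0$ is symplectic and is the space $\bC^{2l+1}$ of complex spherical harmonics of degree $l\ge1$, on which the circle acts by phases. Normalize the phase component of $\J_0$ to be $|v|^2$. Then $V_0$ is definite.

Let $Y_{\pm l}$ be unit vectors of extreme weight. If $ab\ne0$ and $|a|\ne|b|$, the vector $aY_l+bY_{-l}$ has finite isotropy, and its momentum is
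\[
\left(l(|a|^2-|b|^2)\,{\mathbf e}_3,\ |a|^2+|b|^2\right).
\]
Hence~(\ref{bound}) applies to every small $\nu=({\mathbf j},n)$ with $0<|{\mathbf j}|<ln$, with $\dim\cO_\nu=2$, $\dim V_0=4l+2$, and $\dim K=4$. Whatever the nonlinear terms are, each of these momentum levels carries at least $2l-1$ distinct relative equilibria.

\end{document}
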